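\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\red}{_{\mathrm{red}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}

\title{A pure subalgebra of a finitely presented algebra is finitely
generated exactly when the extension is finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be any commutative ring, $B$ a finitely presented $R$-algebra,
and $A$ a pure $R$-subalgebra of $B$. We show that $A$ is finitely
generated over $R$ if and only if $B$ is finitely presented over $A$.
For Noetherian $R$, purity can be weakened to universal subtrusiveness.
We also show that, over a general base, neither finite generation nor
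finite presentation descends along pure maps of finite presentation.
\end{abstract}

Rings are commutative throughout. A homomorphism $A\to B$ is \emph{pure}
if $M\to M\otimes_AB$ is injective for every $A$-module $M$.
It is a \emph{v-cover} if for every homomorphism from $A$ to a valuation
ring $V$ there are a valuation ring $W$, faithfully flat over $V$, and an
$A$-algebra map $B\to W$. It is equivalent to ask that $V\otimes_AB$
modulo its $V$-torsion be faithfully flat over $V$ for every such $V$, or
that $\Spec B\to\Spec A$ be universally subtrusive. A v-cover is
universally submersive, and the converse holds if $A$ is Noetherian.
See \cite[\S2]{Rydh} for these facts.
Pure maps are v-covers. Indeed, if the torsion-free quotient of
$V\otimes_AB$ were not faithfully flat, then some nonzero $v\in V$ would
lie in $v\m_V(V\otimes_AB)\cap V=v\m_V$.

Several theorems pass finiteness over a ring $R$ from an algebra $B$ to a
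subalgebra $A$. If $A\to B$ is faithfully flat and finitely presented,
then both finite generation and finite presentation descend, for every $R$
\cite[(17.7.5)]{EGA}. For Noetherian $R$, Hashimoto \cite{Has05} proved
that finite generation descends if $A\to B$ is pure. This was extended to
universally submersive maps with $R$ and $A$ both Noetherian by Alper
\cite[\S6]{Alper}; see also Alper and de Jong \cite{AdJ}. It also descends
if $R$ is excellent, $A$ is reduced, and $\Spec B\to\Spec A$ is surjective
and universally open \cite{Has03}. For the different problem of descending
finiteness along a pure base change, see \cite{Kern}.

Our main result allows an arbitrary base ring and needs no flatness.

\begin{Theorem}\label{main}
Let $R$ be a ring, $B$ a finitely presented $R$-algebra, and $A$ a pure
$R$-subalgebra of $B$. Then $A$ is finitely generated over $R$ if and only
if $B$ is finitely presented over $A$.
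\end{Theorem}

If $R$ is Noetherian, then so are $B$ and its pure subring $A$. The
condition then holds automatically, and we recover \cite{Has05}.
In general it can fail. For a field $k$, let $R=\prod_{\mathbb N}k$ and
$I=\bigoplus_{\mathbb N}k$. The subalgebra $R+I\epsilon$ of
$R[\epsilon]/(\epsilon^2)$ is pure, as one checks at each prime of $R$,
but is not finitely generated.

Over a Noetherian base we can remove the Noetherian hypothesis on $A$
from Alper's result.

\begin{Theorem}\label{noeth}
Let $R$ be a Noetherian ring, $B$ a finitely generated $R$-algebra, and
$A$ an $R$-subalgebra of $B$ such that $A\to B$ is a v-cover.
\begin{enumerate}
\item[\rm(i)] $A\red$ is finitely generated over $R$.
\item[\rm(ii)] $A$ is finitely generated over $R$ if and only if $B$ is
finitely presented over $A$.
\end{enumerate}
\end{Theorem}

Part (ii) applies in particular when $A$ is Noetherian, and (i) contains
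the result on universally open maps quoted above, without excellence.
The subalgebra $k+\epsilon k[y]$ of $k[y,\epsilon]/(\epsilon^2)$ shows
that $A$ itself need not be finitely generated.

One would like to replace ``faithfully flat'' by ``pure'' in
\cite[(17.7.5)]{EGA}, and to have a common generalization of
Theorems~\ref{main} and~\ref{noeth}(ii). Neither is possible.

\begin{Theorem}\label{sharp}
For each of the following conditions there are a ring $R$, an $R$-algebra
$B$, and an $R$-subalgebra $A$ of $B$ that satisfy it, with $B$ finitely
presented over $A$.
\begin{enumerate}
\item[\rm(a)] $A$ is a direct summand of the $A$-module $B$, and $B$ is
generated by one element over $R$, but $A$ is not finitely generated over
$R$. Moreover, $R$ and $A$ are domains.
\item[\rm(b)] $A$ is a direct summand of the $A$-module $B$, and $B$ is
finitely presented over $R$, but $A$ is not finitely presented over $R$.
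\item[\rm(c)] $A\to B$ is a v-cover, and $B$ is reduced and finitely
presented over $R$, but $A$ is not finitely generated over $R$.
\end{enumerate}
\end{Theorem}

Thus in Theorem~\ref{main} the hypothesis on $B$ cannot be weakened to
finite generation, the conclusion cannot be strengthened to finite
presentation, and purity cannot be weakened to being a v-cover.
Our ring $R$ in (b) is not local, and we do not know whether it can be
chosen local.

The proof of Theorem~\ref{main} rests on the following two results. The
first is a case of a theorem of Rydh \cite[Theorem~6.4]{Rydh}. The second
is due to Bhatt and Scholze \cite[Proposition~11.25]{BS}; in the
terminology of Mathew \cite{Mathew}, it says that $A_0\to B_0$ is
descendable.

\begin{Theorem}\label{tools}
Let $B=A[T_1,\dots,T_n]/(F_1,\dots,F_r)$, and suppose that $A\to B$ is a
v-cover.
\begin{enumerate}
\item[\rm(i)] There is a finitely generated subring $A_0$ of $A$,
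containing the coefficients of the $F_i$, such that
$A_0\to B_0=A_0[T_1,\dots,T_n]/(F_1,\dots,F_r)$ is a v-cover.
\item[\rm(ii)] For such an $A_0$, every thick tensor ideal of the derived
category $D(A_0)$ that contains $B_0$ also contains $A_0$.
\end{enumerate}
\end{Theorem}

We abbreviate such a presentation as $A[T]/(F)$. We also use the standard
fact that an algebra finitely presented over $R$ is finitely presented
over each of its finitely generated $R$-subalgebras. This already gives
the ``only if'' parts of Theorems~\ref{main} and~\ref{noeth}(ii).

\begin{Lemma}\label{approx}
Let $B$ be a finitely generated algebra over a ring $R$, and $A$ an
$R$-subalgebra such that $A\to B$ is a finitely presented v-cover. Then
$A$ has a finitely generated $R$-subalgebra $C$ such that $C\to B$ is a
v-cover and $(A/C)\otimes_CB=0$.
\end{Lemma}

\begin{proof}
Write $B=A[T]/(F)$ and take $A_0$ as in Theorem~\ref{tools}. Represent
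finitely many generators of the $R$-algebra $B$ by polynomials in $A[T]$.
Let $C$ be the $R$-subalgebra of $A$ generated by $A_0$ and the
coefficients of these polynomials, and set $B'=C[T]/(F)$. Then $C\to B'$
is a v-cover, and $B'\to A\otimes_CB'=B$ is surjective. Hence
$(A/C)\otimes_CB'=0$, and so $(A/C)\otimes_CB=0$.

Let $Y$ be the image of $\Spec A\to\Spec C$. Its inverse image in
$\Spec B'$ is the closed set $\Spec B$. As $\Spec B'\to\Spec C$ is
submersive, $Y$ is closed. It is also dense, because $C\subset A$.
Therefore $\Spec B=\Spec B'$. Every homomorphism from $B'$ to a domain
thus factors through $B$, and $C\to B$ is a v-cover.
\end{proof}

The condition $M\otimes_CA=0$ in the next statement says that $C\to A$ is
an epimorphism of rings. Over non-Noetherian rings even an integral
epimorphism need not be surjective \cite{Lazard}.

\begin{Proposition}\label{epi}
Let $C\to A\to B$ be ring homomorphisms whose composite is a finitely
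presented v-cover. Let $M$ be the cokernel of $C\to A$. If
$M\otimes_CA=0$, then $M=0$.
\end{Proposition}

\begin{proof}
In this proof an unadorned $\otimes$ is the derived tensor product over
$C$. Choose an exact triangle $I\xrightarrow{\iota}C\to A\to I[1]$ in
$D(C)$. Then $H^1(I)=M$, and $H^i(I)=0$ for $i>1$.

We first show that $\iota^{\otimes n}=0$ for some $n$. Let $\mathcal N$
consist of the objects $X$ of $D(C)$ such that
$\iota^{\otimes n}\otimes X\colon I^{\otimes n}\otimes X\to X$ is zero for
some $n$. This is a thick tensor ideal: if exponents $n$ and $n'$ work for
the outer terms of an exact triangle, then $n+n'$ works for the middle
term. Every $A$-module $N$ lies in $\mathcal N$, since $N\to A\otimes N$
is a split monomorphism.

Write $B=C[T]/(F)$, and apply Theorem~\ref{tools} to obtain $C_0\subset C$
and $B_0=C_0[T]/(F)$. Let $K_0$ be the Koszul complex of $F_1,\dots,F_r$
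over $C_0[T]$. It is a bounded complex of free $C_0$-modules. The
cohomology modules of $C\otimes_{C_0}K_0$ are $B$-modules, hence
$A$-modules, so $C\otimes_{C_0}K_0\in\mathcal N$. Thus
\[
\mathcal N_0=\{X\in D(C_0)\mid C\otimes^{\mathbf L}_{C_0}X\in\mathcal N\}
\]
is a thick tensor ideal containing $K_0$. The composite
\[
B_0\to K_0\otimes_{C_0}B_0\to B_0\otimes_{C_0}B_0\to B_0
\]
of the unit, the augmentation and the multiplication is the identity, so
$B_0\in\mathcal N_0$. By Theorem~\ref{tools}(ii) we have
$C_0\in\mathcal N_0$. Hence $C\in\mathcal N$, that is,
$\iota^{\otimes n}=0$ for some $n\geq1$.

Now $H^1(I\otimes A)=M\otimes_CA=0$, so $I\otimes A$ has no cohomology in
positive degrees. For $s\geq1$ the same is true of $I^{\otimes s}\otimes A$,
which is the $s$-th derived tensor power of $I\otimes A$ over $A$. The
triangle
\[
I^{\otimes(s+1)}\to I^{\otimes s}\to I^{\otimes s}\otimes A\to
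I^{\otimes(s+1)}[1]
\]
shows that $H^1(I^{\otimes(s+1)})\to H^1(I^{\otimes s})$ is surjective.
So the map $H^1(I^{\otimes(n+1)})\to H^1(I)=M$ is surjective. It is induced
by $I\otimes\iota^{\otimes n}=0$, and therefore $M=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $B$ is finitely presented over $A$. Take $C$ as in
Lemma~\ref{approx} and set $M=A/C$. Then $C\to B$ is a finitely presented
v-cover. By purity, $M\otimes_CA$ embeds in
$(M\otimes_CA)\otimes_AB=M\otimes_CB=0$. Proposition~\ref{epi} gives
$A=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noeth}]
(i) We use flattening, as in \cite{Has05} and \cite{Alper}. Since
$A\subset B$ and $B$ is Noetherian, $A$ has finitely many minimal primes
$P$. The map $A\red\to\prod_PA/P$ is finite and injective, so by the
Artin--Tate lemma it is enough to treat each $A/P$. The map $A/P\to B/PB$
is a v-cover, and it is injective because $A/P$ is reduced. So let $A$ be
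a domain.

Generic flatness \cite[Tag~052B]{Stacks} and the Raynaud--Gruson theorem
(\cite[I.5.2.2]{RG}, \cite[Tag~081R]{Stacks}) provide nonzero
$f_1,\dots,f_n\in A$ such that, for each $i$, the map
\[
A_i=A[f_1/f_i,\dots,f_n/f_i]\longrightarrow
B_i=B[f_1/f_i,\dots,f_n/f_i]\subset B[1/f_i]
\]
is flat and finitely presented. A prime of $A_i$ is the center of a
valuation ring $V\supset A_i$ of the fraction field of $A$. Choose $B\to W$
as in the definition of a v-cover. Since $f_i\neq0$ in $W$ and
$f_j/f_i\in V$, this map extends to $B_i\to W$. Hence the prime lifts to
$B_i$, and $A_i\to B_i$ is faithfully flat. By Theorem~\ref{main}, $A_i$ is
finitely generated over $R$.

Consequently there is a finitely generated $R$-subalgebra $C$ of $A$,
containing the $f_j$, with $A_i=C[f_1/f_i,\dots,f_n/f_i]$ for all $i$. Then
$\bigcap_iA_i$ is the ring of global functions on the blow-up of $\Spec C$
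along $(f_1,\dots,f_n)$, which is a finite $C$-module. It contains $A$, so
$A$ is finite over $C$.

(ii) Suppose that $B$ is finitely presented over $A$. Take $C$ as in
Lemma~\ref{approx}, and assume that $M=A/C$ is nonzero. Localize $C$, $A$
and $B$ at a prime of $C$ that is minimal in the support of $M$. Now
$(C,\m)$ is Noetherian local, $M\neq0$ is $\m$-power torsion, and $B$ is
Noetherian. We still have that $C\to B$ is a v-cover and $M\otimes_CB=0$.
Consider the exact sequence
\[
H^0_\m(A)\to M\to H^1_\m(C),
\]
and let $L$ be the image of the second map.

We claim that $L=0$. The Matlis dual $L^\vee$ is a quotient of
$H^1_\m(C)^\vee$. By local duality, the latter is a finite
$\hat C$-module of dimension at most one. If $L\neq0$, then $L^\vee$
contains $\hat C/\mathfrak q$ for a prime $\mathfrak q$ with
$\dim\hat C/\mathfrak q\leq1$. The normalization $V$ of
$\hat C/\mathfrak q$ is a field or a complete discrete valuation ring. It
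is finite over $\hat C/\mathfrak q$, so it embeds as a module in
$\hat C/\mathfrak q$, and hence in $L^\vee$. The torsion-free quotient of
$V\otimes_CB$ is faithfully flat over $V$. Since $V$ is complete, it has
$V$ as a direct summand. We obtain a nonzero $C$-linear map
$B\to V\subset L^\vee$. But $\Hom_C(B,L^\vee)=(L\otimes_CB)^\vee=0$,
because $L$ is a quotient of $M$. This proves the claim.

So $M$ is a quotient of $H^0_\m(A)\subset H^0_\m(B)$, and is killed by a
power of $\m$. On the other hand, $M\otimes_CB=0$ and $B/\m B\neq0$ give
$M=\m M$. Hence $M=0$, a contradiction.
\end{proof}

Parts (a) and (b) of Theorem~\ref{sharp} come from one quadratic equation.
Grade $\Q[x,t,u]$ by $\deg x=\deg t=1$ and $\deg u=2$. Put $y=xt$ and
\[
S_m=\Q[x,y,u,ut,\dots,ut^m],\qquad S=\bigcup_{m\geq0}S_m.
\]
A monomial $x^it^au^b$ lies in $S_m$ if and only if $a\leq i+mb$. From now
on $T$ is a single variable, and
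\[
F=xT^2-yT-xu=x(T^2-tT-u)\in S_0[T].
\]
Let $\phi_j+\psi_jT$ be the remainder of $T^j$ on division by $T^2-tT-u$
in $\Q[t,u][T]$. The sequences $(\phi_j)$ and $(\psi_j)$ satisfy
\begin{equation}\label{rec}
r_{j+2}=t\,r_{j+1}+u\,r_j,
\end{equation}
and their terms are homogeneous of degrees $j$ and $j-1$ respectively. We
have $\phi_0=1$, $\phi_1=0$, and $\phi_j\equiv ut^{j-2}$ modulo $u^2$ for
$j\geq2$. In particular $\phi_j\in S$. For any $S$-algebra $A$, define an
$A$-linear map
\[
\rho\colon A[T]\to A,\qquad \rho(T^j)=\phi_j.
\]
By \eqref{rec}, $\rho$ vanishes on $FA[T]$. Hence $A$ is a direct summand
of $A[T]/(F)$.

Over each $S_m$ the situation is the opposite. In Hochster's language
\cite{Hochster}, part (i) below says that $C[T]/(F)$ is not solid over $C$.
For a graded ring $C$, we write $C_{\geq d}$ for the sum of its components
of degree at least $d$.

\begin{Lemma}\label{free}
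Let $C$ be a polynomial ring over $S_m$ in finitely many variables of
positive degree.
\begin{enumerate}
\item[\rm(i)] A $C$-linear map $C[T]\to C$ that vanishes on $FC[T]$ is
zero.
\item[\rm(ii)] For each $d\geq1$ there is an $N$ with the following
property. Let $g_0,\dots,g_N$ be indeterminates over $C$, and define
$\nu_j\in C[g_0,\dots,g_N]$ by
\[
F\cdot\sum_{i=0}^Ng_iT^i=\sum_{j=0}^{N+2}\nu_jT^j.
\]
Then for every $a\in C_{\geq1}$ there is a $C$-algebra map
$\theta\colon C[\nu_0,\dots,\nu_{N+2}]\to C/C_{\geq d}$ with
$\theta(\nu_0)=a$ and $\theta(\nu_j)=0$ for $j\geq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The images $r_j\in C$ of the $T^j$ satisfy \eqref{rec}. If they are not
all zero, then no two consecutive ones vanish. The degrees in $t$ cannot
decrease forever, so there is a $j$ with $r_{j+1}\neq0$ and
$\deg_tr_{j+1}\geq\deg_tr_j$. By \eqref{rec}, the polynomials
$r_{j+1},r_{j+2},\dots$ then have the same leading coefficient in $t$, and
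their degrees in $t$ increase. This violates the bound $a\leq i+mb$ on the
monomials of $S_m$.

(ii) Give $C$ its grading as weight, and give $g_i$ weight $-i-3$. Then
$\nu_j=xg_{j-2}-yg_{j-1}-xug_j$ is linear in the $g_i$ and has weight $-j$.
Give a variable $X_j$ weight $-j$. The ideal of all
$H\in C[X_0,\dots,X_{N+2}]$ with $H(\nu)=0$ is homogeneous both for the
degree $l$ in the $X_j$ and for the weight $e$. Its component
$\mathcal R_N(l,e)$ is finite dimensional over $\Q$. For
$H\in\mathcal R_N(l,e)$, let $h(H)\in C_e$ be the coefficient of $X_0^l$.
Then $H(a,0,\dots,0)=h(H)a^l$, which is zero if $e<0$ and lies in
$C_{\geq e+l}$ otherwise. So it suffices to show, for each of the finitely
many pairs with $0\leq l,e<d$, that $h$ vanishes on $\mathcal R_N(l,e)$ for
all large $N$. This is clear for $l=0$, so fix $e$ and $l\geq1$.

Setting $X_{N+3}=0$, which corresponds to $g_{N+1}=0$, defines maps
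$\mathcal R_{N+1}(l,e)\to\mathcal R_N(l,e)$ that preserve $h$. Suppose that
$h$ is nonzero on $\mathcal R_N(l,e)$ for every $N$. An inverse system of
finite dimensional spaces satisfies the Mittag-Leffler condition, so there
is a compatible sequence $(H_N)$ with $h(H_N)\neq0$. It defines a form of
degree $l$,
\[
H\colon C[T]\to C,\qquad
H\Bigl(\sum p_jT^j\Bigr)=H_N(p_0,\dots,p_{N+2})\quad(N\gg0),
\]
which vanishes on $FC[T]$ and has $H(1)\neq0$. Since $\Q\subset C$,
polarization gives a symmetric $C$-multilinear map
$\beta\colon C[T]^l\to C$ with $\beta(p,\dots,p)=H(p)$. It vanishes when
all its arguments lie in $FC[T]$. Applying (i) to the arguments one after
another, we get $\beta=0$. This contradicts $H(1)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) Let $Z$ be a countable set of variables of positive degree, with
infinitely many in each positive degree. Set $A=S[Z]$ and $B=A[T]/(F)$.
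We have seen that $A$ is a direct summand of $B$. Enumerate the countable
set $A_{\geq1}$ as $a_1,a_2,\dots$. We construct finitely generated
$\Q$-subalgebras $R_0\subset R_1\subset\cdots$ of $A$ and positive integers
$d_n$ such that
\begin{equation}\label{out}
ut\notin R_n+A_{\geq d_n},
\end{equation}
and such that $a_n$ lies in the image of $R_n[T]\to B$ for $n\geq1$.
Start with $R_0=S_0$ and $d_0=4$.

Given $R_{n-1}$ and $d=d_{n-1}$, choose $m$ and a finite set $Z'\subset Z$
such that $C=S_m[Z']$ contains $R_{n-1}$, $a_n$ and $ut$. Take $N$ as in
Lemma~\ref{free}(ii), and choose $g_i\in Z\setminus Z'$ of degree $N+1-i$
for $0\leq i\leq N$. Then $\nu_j\in A$ is homogeneous of degree
$N+4-j>0$, so $C'=C[\nu_0,\dots,\nu_{N+2}]$ is a finitely generated graded
subring of $A$. Put
\[
R_n=R_{n-1}[a_n-\nu_0,\ \nu_1,\dots,\nu_{N+2}]\subset C'.
\]
In $B$ we have $a_n=(a_n-\nu_0)-\sum_{j\geq1}\nu_jT^j$, as required.

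Let $\theta\colon C'\to C/C_{\geq d}$ be the map of Lemma~\ref{free}(ii)
for $a=a_n$. Then $\theta(R_n)=\theta(R_{n-1})$. By \eqref{out} for $n-1$,
this ring does not contain $\theta(ut)$. Also $\theta$ kills
$(C'_{\geq1})^d$, which contains $C'_{\geq d_n}$ if $d_n$ is large enough.
Hence $ut\notin R_n+C'_{\geq d_n}$. Since
$C'\cap A_{\geq d_n}=C'_{\geq d_n}$, this gives \eqref{out} for $n$.

Let $R=\bigcup_nR_n$. Then $B$ is generated by $T$ over $R$, and the
$R$-module $M=A/R$ is nonzero. As $A[T]=R[T]+FA[T]$, we have
$M[T]=F\cdot M[T]$. Comparing constant terms gives $M=xM$. After $x$ is
inverted, $F$ has invertible leading coefficient and positive degree, so
$M[1/x]=0$. A nonzero module with these two properties is not finitely
generated.

It remains to see that $A$ is integral over $R$; for then finite generation
of the algebra $A$ would make $M$ a finite module. Let $\Omega$ be an
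algebraic closure of the fraction field of $A$, and $V\supset R$ a
valuation ring of $\Omega$. The two roots of $F$ in $\Omega$ have product
$-u\in V$, so one of them, say $\tau$, lies in $V$. The $A$-algebra map
$B\to\Omega$ with $T\mapsto\tau$ has image $R[\tau]\subset V$. Thus
$A\subset V$ for every such $V$, and $A$ is integral over $R$.

(b) For $n\geq1$, let $\omega_n=x^nut^{n-1}\in S$. Let $\Lambda_n$ be the
quotient of $S$ by the ideal spanned by the monomials of $S$ that do not
divide $\omega_n$ in $S$. Then $\omega_n\neq0$ in $\Lambda_n$, and
$\Lambda_n\omega_n=\Q\omega_n$. No positive power of $t$ lies in $S$, so
the only monomial of $S$ of the form $x^nt^au^b$ that has $b\geq1$ and
divides $\omega_n$ in $S$ is $\omega_n$ itself. Also $x^nt^n$ does not
divide $\omega_n$. Therefore, in $\Lambda_n$,
\begin{equation}\label{socle}
x^n\psi_{n+1}=0,\qquad x^n\phi_{n+1}=\omega_n,\qquad
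x^n\phi_j=0\quad(j\geq1,\ j\neq n+1).
\end{equation}
Write $T^{n+1}=q_n\cdot(T^2-tT-u)+\phi_{n+1}+\psi_{n+1}T$ in $\Q[t,u][T]$.
As $\deg_tq_n\leq n-1$, we have $x^{n-1}q_n\in S[T]$. Multiplying by $x^n$
and using \eqref{socle}, we obtain
\begin{equation}\label{dies}
x^nT^{n+1}=(x^{n-1}q_n)F+\omega_n\qquad\text{in }\Lambda_n[T].
\end{equation}

Let $R=\prod_{n\geq1}\Lambda_n$, an $S$-algebra by the diagonal map, and
let $e_n\in R$ be the idempotent of the $n$-th factor. Set
\[
c=(x^n)_{n\geq1}\in R,\qquad B=R[T]/(F,cT),\qquad
J=\bigoplus_{n\geq1}\Q\,\omega_ne_n\subset R.
\]
The ideal $J$ is not finitely generated. By \eqref{dies}, $JB=0$. By
\eqref{socle}, $\rho(cT^j)=c\phi_j\in J$ for all $j\geq1$. Hence $\rho$
induces an $R$-linear map $B\to R/J$ that sends $1$ to $1$. So $A=R/J$ is a
subalgebra and a direct summand of $B$. The algebra $B$ is finitely
presented over $R$ and over $A$, while $A$ is not finitely presented over
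$R$.

(c) Let $P=\Q[x_1,x_2,x_3]$ and $\mathfrak n=(x_1,x_2,x_3)$. Put
\[
P'=\prod_{i=1}^3P[x_1/x_i,\,x_2/x_i,\,x_3/x_i].
\]
The factors are the charts of the blow-up of $\mathfrak n$, so $P\to P'$ is
a finitely presented v-cover. Let $U=P[1/x_1x_2x_3]$ and
$U'=\sum_{i<j}P[1/x_ix_j]$, so that $U/U'=H^3_{\mathfrak n}(P)$. For a
variable $s$, consider the subrings
\[
R=P+U's+s^2U[s]\ \subset\ A=P+sU[s]
\]
of $U[s]$. The \v Cech complex on $x_1,x_2,x_3$ is a flat resolution of
$A/R\cong U/U'$, so
$\operatorname{Tor}^P_i(A/R,P')=H^{3-i}_{\mathfrak n}(P')$. This vanishes
for $i=0,1$, because $\mathfrak nP'$ is principal. Hence
$R\otimes_PP'=A\otimes_PP'$. Call this ring $B$. It is a finitely presented
v-cover of both $R$ and $A$. Since $U\otimes_PP'=U^3$, we have
$B=P'+sU^3[s]\subset U[s]^3$. So $B$ is reduced and contains $A$. Finally,
if $A$ were finitely generated over $R$, then the coefficients of $s$ in a
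set of generators would generate $H^3_{\mathfrak n}(P)$ over $P$. This
module is not finitely generated.
\end{proof}

\end{document}
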